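\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[A short proof of the Hollenbeck--Verbitsky--Melentijevi\'c inequalities]
{A short proof of the best constant inequalities for analytic and co-analytic projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Melentijevi\'c's theorem on the best constant in
\[
\big\|(|P_+f|^s+|P_-f|^s)^{1/s}\big\|_{L^p(\mathbb T)}\le A_{p,s}\|f\|_{L^p(\mathbb T)}
\]
for $p\ge2$, $s>0$, and for $1<p\le\frac43$, $s\le\sec^2\frac{\pi}{2p}$. In the second range the proof also removes the restriction on $s$. The underlying inequality with a plurisubharmonic minorant is reduced to a sign condition along one explicit curve, which follows from convexity properties of $u\cot u$ and $u\coth u$.
\end{abstract}

\maketitle

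\section{\textbf{Introduction}}

\subsection{Analytic and co-analytic projections}
We equip the unit circle $\mathbb T$ with normalized arc length and write $\|\cdot\|_p$ for the norm of $L^p(\mathbb T)$. The analytic and co-analytic projections of a complex-valued function $f$ are
\[
P_+f(\zeta)=\sum_{n\ge0}\hat f(n)\zeta^n,\qquad P_-f(\zeta)=\sum_{n<0}\hat f(n)\zeta^n .
\]
M.~Riesz \cite{R} showed that they are bounded on $L^p(\mathbb T)$ for $1<p<\infty$. The value $1/\sin\frac\pi p$ of their norm, predicted by Gohberg and Krupnik \cite{GK}, was established by Hollenbeck and Verbitsky \cite{HV1}. Their method of plurisubharmonic minorants extends the subharmonic method used by Pichorides \cite{P} and Verbitsky \cite{V} for real-valued functions.

\subsection{The problem and earlier work}
Hollenbeck and Verbitsky \cite{HV2} asked for the least constant in
\begin{equation}\label{main}
\big\|(|P_+f|^s+|P_-f|^s)^{1/s}\big\|_p\le A_{p,s}\|f\|_p ,
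\end{equation}
and conjectured its value for $s$ below $\max\{\sec^2\frac\pi{2p},\csc^2\frac\pi{2p}\}$. Kalaj \cite{K} treated $s=2$. Melentijevi\'c and Markovi\'c \cite{MM} treated, among other cases, $p\ge2$ and $s\le p$. Melentijevi\'c \cite{M} then obtained the constant for $p\ge2$ and all $s>0$, and for $1<p\le\frac43$ and $s\le\sec^2\frac\pi{2p}$. Later work concerns other situations: Jaguzovi\'c \cite{J} covers $\frac43<p<2$, $s\le\frac p{p-1}$, and Kalaj and Gjokaj \cite{KG} find the constant for a weighted quadratic mean when $1<p<2$.

The only proof of Melentijevi\'c's theorem known to us is the original one. Its difficulty lies in an inequality in two real variables, which is studied in \cite{M} along the curve where one partial derivative vanishes. This takes a separate argument for the existence of the curve, localization estimates, sign analyses of Taylor coefficients and, for $p\le\frac43$, numerical checks on several subintervals. Moreover, the critical and supercritical values of $s$ are treated separately.

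We keep the inequality, but look at the minimum of the \emph{quotient} of its two sides. An interior minimum must lie on the curve
\begin{equation}\label{curve}
\frac{\sinh(\frac s2-1)y}{\sinh\frac{s}{2}y}=\frac{\sin|\frac p2-1|t}{\sin\frac p2t}.
\end{equation}
Both sides of \eqref{curve} are monotone and neither involves the best constant, so the curve is available at once. It remains to check one sign along it, and none of the steps listed above is needed.

The two quotients in \eqref{curve} have appeared before. In \cite[Section 4]{MM}, their comparison decides the sign of the difference of the two sides at a stationary point. In \cite{KG}, for $p<2$, the same expression as ours is minimized in $t$, the minimum is expressed through the right side of \eqref{curve}, and a statement containing our Lemma~\ref{key}(a) for $p<2$ is proved. The minorant and the test functions are, up to small changes, those of \cite{HV1,HV2,M}. Our contribution is the reduction to Lemma~\ref{key}(b) and the proof of that statement.

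\section{\textbf{Main result}}

Throughout the paper,
\[
\kappa=\Big|\cos\frac\pi p\Big|,\qquad s_p=\frac2{1-\kappa}=\max\Big\{\sec^2\frac\pi{2p},\csc^2\frac\pi{2p}\Big\}.
\]

\begin{theorem}\label{thm}
Let $p\ge2$ or $1<p\le\frac43$, and let $s>0$. Then \eqref{main} holds for all $f\in L^p(\mathbb T)$ with
\begin{equation}\label{A}
A_{p,s}=\sup_{a\ge b>0}\frac{(a^s+b^s)^{1/s}}{\sqrt{a^2+b^2-2\kappa ab}}
=\sup_{y\ge0}\frac{2^{1/s}\cosh^{1/s}\frac{sy}2}{\sqrt{2(\cosh y-\kappa)}},
\end{equation}
and with no smaller constant. For $s\le s_p$ the supremum is attained at $y=0$, so that
\[
A_{p,s}=\frac{2^{1/s}}{2\sin\frac\pi{2p}}\quad(p\ge2),\qquad
A_{p,s}=\frac{2^{1/s}}{2\cos\frac\pi{2p}}\quad\Big(1<p\le\frac43\Big).
\]
\end{theorem}

This contains \cite[Theorem 1]{M}. The case $1<p\le\frac43$, $s>s_p$ is not covered there and appears to be new.

\medskip
\noindent\textbf{Remark.} We refer to the arXiv text of \cite{M}, about which two comments are needed. Its general formula for $A_{p,s}$ lacks the factor $2$ under the square root in \eqref{A}, although the special values stated there agree with \eqref{A}. Also, its Lemma~3 fails for $p=3$, where the limit $t\to0$ would give $3/2\ge\sqrt{8/3}$. Our proof uses no result of \cite{M} or of the other papers cited.

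\medskip
In Section 3 we deduce Theorem~\ref{thm} from an elementary inequality, Lemma~\ref{point}. Section 4 reduces that inequality to the one-variable Lemma~\ref{key}. Section 5 collects the facts about cotangents which are used in Section 6 to prove Lemma~\ref{key}.

\section{\textbf{Theorem \ref{thm} via an inequality with a plurisubharmonic minorant}}

Put $\varepsilon=1$ if $p\ge2$ and $\varepsilon=-1$ if $p<2$, so that $\kappa=\varepsilon\cos\frac\pi p$.

\subsection{Sharpness and first reductions}
For $0<\gamma<\frac1p$ let $\phi(\zeta)=\big(\frac{1+\zeta}{1-\zeta}\big)^\gamma$. Then $\phi\in H^p$, $\phi(0)=1$, $\arg\phi=\pm\frac{\pi\gamma}2$ a.e.\ on $\mathbb T$, and $\|\phi\|_p\to\infty$ as $\gamma\to\frac1p$. For $a\ge b>0$ take $f=a\phi-\varepsilon b\bar\phi$. We have
\begin{gather*}
|f|^2=(a^2+b^2-2\varepsilon ab\cos\pi\gamma)|\phi|^2,\\
|P_+f|=|a\phi-\varepsilon b|\ge a(|\phi|-1),\qquad |P_-f|=b|\phi-1|\ge b(|\phi|-1).
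\end{gather*}
So the left side of \eqref{main} is at least $(a^s+b^s)^{1/s}(\|\phi\|_p-1)$. Letting $\gamma\to\frac1p$ shows that no constant below \eqref{A} is admissible.

For $p=2$ we have $\kappa=0$, and \eqref{main} follows from \eqref{A} and Parseval's identity. Next, the mean $(\frac{a^s+b^s}2)^{1/s}$ is nondecreasing in $s$ and does not depend on $s$ when $a=b$. Hence the theorem for $s=s_p$, including its last assertion, implies the theorem for $s<s_p$. From now on we assume that $p\ne2$ and $s\ge s_p$.

\subsection{The elementary inequality}
We write
\[
q=\frac p2,\qquad \sigma=\frac s2,\qquad t_0=\frac\pi p,\qquad \tau=\min\Big\{\pi,\frac\pi q\Big\},
\]
and, for $y\ge0$ and $0\le t\le\tau$,
\[
x=\cosh y,\qquad c=\varepsilon\cos t .
\]
The assumption $s\ge s_p$ says that $0<\kappa\le1-\frac1\sigma$. The logarithmic derivatives of $\sinh ky$ in $y$ and of $\sin kt$ in $t$ are denoted by
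\[
g(k)=k\coth ky,\qquad h(k)=k\cot kt .
\]
As functions of $k$, $g$ is strictly increasing and $h$ is strictly decreasing for $0<kt<\pi$ (see Lemma~\ref{cot}). Quotients of sines or hyperbolic sines are extended to $0$ by continuity.

Let
\[
H(y)=\cosh^{q/\sigma}\sigma y,\qquad
\alpha(y)=\frac{\sinh(\sigma-1)y}{\sinh\sigma y}=x-\sinh y\coth\sigma y .
\]
Since $(\log\alpha)'=g(\sigma-1)-g(\sigma)<0$, the function $\alpha$ decreases strictly from $1-\frac1\sigma$ to $0$. There is therefore a unique $y_0\ge0$ with $\alpha(y_0)=\kappa$, and $y_0=0$ when $s=s_p$. From
\begin{equation}\label{H}
\frac{H'}H=\frac{q\sinh y}{x-\alpha}
\end{equation}
we see that the derivative of $(x-\kappa)^q/H$ has the sign of $\kappa-\alpha$ for $y>0$. So this quotient is smallest at $y_0$, which is thus the point where the supremum in \eqref{A} is attained. Put
\[
\lambda=\frac{(\cosh y_0-\kappa)^q}{H(y_0)}=\frac{2^{p/s-q}}{A_{p,s}^p},\qquad
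D=(\cosh y_0-\kappa)^{q-1}\sin t_0 .
\]

\begin{lemma}\label{point}
Let $p>2$ or $1<p\le\frac43$, and let $s\ge s_p$. Then
\[
\Phi(y,t):=(x-c)^q+\varepsilon D\cos qt\ \ge\ \lambda H(y),\qquad y\ge0,\quad 0\le t\le\tau .
\]
\end{lemma}

On the line $t=t_0$, where $c=\kappa$ and $\cos qt=0$, this holds by the choice of $\lambda$.

\subsection{Proof of Theorem \ref{thm}}
Define
\[
U(\rho e^{it})=-\varepsilon\rho^q\cos\big(q\min\{|t|,\tau\}\big),\qquad \rho\ge0,\quad |t|\le\pi .
\]
This continuous function is subharmonic in $\mathbb C$. Indeed, for $p>2$ it is $C^1$ away from the origin, harmonic for $|t|<\tau$, and equal to the subharmonic function $\rho^q$ elsewhere. For $p<2$ it is harmonic off the half-line $(-\infty,0]$, and near a negative number it is the maximum of the harmonic functions $\rho^q\cos qt$ and $\rho^q\cos q(2\pi-t)$, with $t$ near $\pi$. Finally, its mean over the circle of radius $\rho$ about $0$ is $(1-\frac\tau\pi)\rho^q$ in the first case and $\frac{\sin q\pi}{q\pi}\rho^q$ in the second. Both are at least $U(0)=0$.

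For $zw\neq0$ write $-\varepsilon zw=\rho e^{it}$ with $|t|\le\pi$, and $y=\big|\log|z/w|\big|$. Then
\[
|z+\bar w|^2=2\rho(\cosh y-\varepsilon\cos t),\qquad (|z|^s+|w|^s)^{p/s}=2^{p/s}\rho^qH(y).
\]
Apply Lemma~\ref{point} at $(y,\min\{|t|,\tau\})$ and multiply by $(2\rho)^q$. If $|t|>\tau$, which happens only for $p>2$, use also $\cos t\le\cos\tau$. We obtain
\begin{equation}\label{zw}
A_{p,s}^{-p}\,(|z|^s+|w|^s)^{p/s}\le|z+\bar w|^p-2^qD\,U(-\varepsilon zw),
\end{equation}
and by continuity this holds for all $z,w\in\mathbb C$.

If $f$ is a trigonometric polynomial, then $F=P_+f$ and $G=\overline{P_-f}$ are analytic polynomials with $G(0)=0$. Hence $U(-\varepsilon FG)$ is subharmonic and vanishes at $0$, so its integral over $\mathbb T$ is nonnegative. Integrating \eqref{zw} with $z=F$, $w=G$ gives \eqref{main}. In particular $P_\pm$ are bounded on $L^p$, and \eqref{main} extends to all $f\in L^p(\mathbb T)$ by density and Fatou's lemma. \qed

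\section{\textbf{Proof of Lemma \ref{point}}}

For $0\le t<\tau$ let
\[
\beta(t)=\frac{\sin|q-1|t}{\sin qt},\qquad S(t)=\frac{\sin t}{\sin qt},\qquad\text{so that}\quad c-\beta=\varepsilon S\cos qt .
\]
Since $|q-1|<q$, we have $(\log\beta)'=h(|q-1|)-h(q)>0$. Thus $\beta$ increases strictly from $\beta(0)=|q-1|/q$, through $\beta(t_0)=\kappa$, to the limit $+\infty$ (if $p>2$) or $1$ (if $p<2$). Let $t_1\in[t_0,\tau)$ be the point where $\beta(t_1)=\alpha(0)=1-\frac1\sigma$. The equation
\[
\alpha(Y(t))=\beta(t),\qquad 0\le t\le t_1,
\]
which is \eqref{curve}, defines a continuous decreasing function $Y$. It is smooth on $(0,t_1)$, and $Y(t_0)=y_0$, $Y(t_1)=0$. Finally, put
\[
L(y,t)=(x-c)\,S^{\frac1{q-1}},\qquad L_0=L(y_0,t_0).
\]
Note that $L$ is strictly increasing in $y$ and that $L_0^{q-1}=D$. The next lemma is proved in Section 6.

\begin{lemma}\label{key}
Under the assumptions of Lemma~\ref{point}:
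\begin{itemize}
\item[(a)] $L(0,t)$ is strictly increasing on $[0,\tau)$;
\item[(b)] $L(Y(t),t)-L_0$ has the sign of $t-t_0$ for $0\le t\le t_1$.
\end{itemize}
\end{lemma}

We need the two partial derivatives of $\Phi/H$. First, for $0<t<\tau$,
\begin{equation}\label{dt}
\frac{\partial\Phi}{\partial t}=\varepsilon q\sin qt\,\big(L^{q-1}-L_0^{q-1}\big)\quad\text{has the sign of }L-L_0 .
\end{equation}
Second, wherever $t<\tau$ and $L>0$ we can write
\[
\Phi=(x-c)^{q-1}\big[x-c+(L_0/L)^{q-1}(c-\beta)\big].
\]
Together with \eqref{H}, this gives
\begin{equation}\label{dy}
\frac{\partial}{\partial y}\frac\Phi H=\frac{q\sinh y\,(x-c)^{q-1}}{(x-\alpha)H}\,E,\qquad
E=\beta-\alpha+\big(1-(L_0/L)^{q-1}\big)(c-\beta).
\end{equation}

Suppose that $\Phi/H<\lambda$ somewhere. As $y\to\infty$, the quotient $\Phi/H$ tends uniformly in $t$ to a constant. This constant is at least $\lambda$, because $\Phi/H\ge\lambda$ on the line $t=t_0$. Hence $\Phi/H$ attains its minimum at some point $(y,t)$ with $t\ne t_0$. We rule out every position of $t$.

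\smallskip
\emph{Case $t_1<t\le\tau$.} For $t_1<t'<\tau$, Lemma~\ref{key} gives
\[
L(y,t')\ge L(0,t')>L(0,t_1)\ge L_0 .
\]
By \eqref{dt}, $\Phi(y,\cdot)$ is strictly increasing on $[t_1,\tau]$, contrary to minimality.

\smallskip
\emph{Case $0<t\le t_1$.} By \eqref{dt} we have $L(y,t)=L_0$, so $E=\beta(t)-\alpha(y)$. If $y>0$, then $E=0$ by \eqref{dy}. If $y=0$, then minimality gives $E\ge0$, while $\beta(t)\le\beta(t_1)=\alpha(0)$; so again $E=0$. Thus $y=Y(t)$, and Lemma~\ref{key}(b) forces $t=t_0$, a contradiction.

\smallskip
\emph{Case $t=0$.} Minimality and \eqref{dt} give $L(y,0)\ge L_0$, whereas $L(Y(0),0)<L_0$ by Lemma~\ref{key}(b). Hence $y>Y(0)\ge0$ and $\beta(0)-\alpha(y)>0$. The last term of $E$ is nonnegative, because $L\ge L_0$ and $c-\beta=\varepsilon/q$ has the sign of $q-1$. So $E>0$ at a minimum with $y>0$, which contradicts \eqref{dy}. \qed

\section{\textbf{Estimates for hyperbolic and trigonometric functions}}

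\begin{lemma}\label{cot}
Fix $y>0$ and $t>0$.
\begin{itemize}
\item[(i)] For $k>0$, $g(k)=k\coth ky$ is convex in $k$ and concave in $k^2$, and
\[
\tfrac23\tanh ky\le g'(k)<\tanh ky .
\]
\item[(ii)] For $0<kt<\pi$, $h(k)=k\cot kt$ is strictly decreasing, strictly concave in $k$ and concave in $k^2$. If $kt\le\frac\pi2$, then
\[
\tfrac23kt\le-h'(k)\le kt .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Concavity in $k^2$ is visible term by term in the classical expansions
\[
u\coth u=1+\sum_{n\ge1}\frac{2u^2}{\pi^2n^2+u^2},\qquad
u\cot u=1-\sum_{n\ge1}\frac{2u^2}{\pi^2n^2-u^2}.
\]

(i) With $u=ky$ we have
\[
g'(k)=\tanh u-\frac{u-\tanh u}{\sinh^2u},\qquad g''(k)=\frac{2y(u\coth u-1)}{\sinh^2u}>0 .
\]
The bounds for $g'$ amount to $0<u-\tanh u\le\frac13\tanh u\sinh^2u$. All three members vanish at $0$, and their derivatives satisfy $0<\tanh^2u\le\frac13(\tanh^2u+2\sinh^2u)$.

(ii) With $u=kt$ we have
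\[
-h'(k)=\sum_{n\ge1}\frac{4\pi^2n^2u}{(\pi^2n^2-u^2)^2}=u-(1-u\cot u)\cot u .
\]
The series is strictly increasing in $u$ and is at least $4u\sum(\pi n)^{-2}=\frac23u$. The last expression is at most $u$ when $u\le\frac\pi2$.
\end{proof}

\section{\textbf{Proof of Lemma \ref{key}}}

We have $(\log S)'=h(1)-h(q)$. For $p>2$ both $1-\cos t$ and $S$ increase, which proves (a). For $p<2$, the identity $\tan\frac t2=2\big(h(\frac12)-h(1)\big)$ gives
\[
\frac d{dt}\log L(0,t)=\frac{h(q)-h(1)}{1-q}-\frac{h(\frac12)-h(1)}{1-\frac12}.
\]
This is positive, because $h$ is strictly concave and $\frac12<q<1$. So (a) holds.

For (b) we work on the curve $y=Y(t)$, where $\alpha=\beta$. With $R=\sinh y/\sinh\sigma y$, we have there
\begin{equation}\label{polar}
\begin{aligned}
x-\beta&=R\cosh\sigma y,&\qquad \sinh y&=R\sinh\sigma y,\\
c-\beta&=\varepsilon S\cos qt,& \sin t&=S\sin qt .
\end{aligned}
\end{equation}
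For $0<t<t_1$, a dot will denote the derivative along the curve with respect to $\log\beta$, which is an increasing function of $t$. Put
\begin{gather*}
\mu=\frac{\dot R}R=\frac{g(\sigma)-g(1)}{g(\sigma)-g(\sigma-1)},\qquad
\nu=\frac{\dot S}S=\frac{h(1)-h(q)}{h(|q-1|)-h(q)},\\
N=-\frac{\dot x}{x-\beta}=\frac{\tanh\sigma y}{g(\sigma)-g(\sigma-1)} .
\end{gather*}
The denominators are all positive. Differentiating the left column of \eqref{polar} and using the right one, we get
\[
\dot x-\beta=\mu(x-\beta)+\sigma\dot x,\qquad \dot c-\beta=\nu(c-\beta)+q\dot c .
\]
The first relation says that $\frac\beta{x-\beta}=(\sigma-1)N-\mu$. We use the second to eliminate $\dot c$ from $(x-c)\dot L/L=\dot x-\dot c+\frac{\nu(x-c)}{q-1}$. The result is
\begin{equation}\label{Ldot}
\frac{x-c}{x-\beta}\cdot\frac{\dot L}L
=\frac1{q-1}\Big(\nu+\frac\beta{x-\beta}\Big)-N
=\frac{\nu-\mu+(\sigma-q)N}{q-1}.
\end{equation}
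Since $L=L_0$ at $t_0$, statement (b) follows whenever \eqref{Ldot} is positive on $(0,t_1)$. Note also that for $p>2$ we have $\sigma>q$, because $1-\frac1\sigma=\beta(t_1)>\beta(0)=1-\frac1q$.

\subsection{The case $2<p\le4$}
The number $\theta=\frac{q^2-1}{2q-1}$ lies in $(0,1]$ and satisfies
\[
(1-\theta)q^2+\theta(q-1)^2=1 .
\]
As $h$ is concave in $k^2$, it follows that $(1-\theta)h(q)+\theta h(q-1)\le h(1)$, that is, $\nu\ge\theta$. By Minkowski's inequality,
\[
\sqrt{(1-\theta)\sigma^2+\theta(\sigma-1)^2}\le1+(\sigma-q)<\sigma .
\]
Since $g$ is increasing and concave in $k^2$, and $g'(k)<\tanh\sigma y$ for $k\le\sigma$, we obtain
\[
(1-\theta)g(\sigma)+\theta g(\sigma-1)\le g(1+\sigma-q)<g(1)+(\sigma-q)\tanh\sigma y .
\]
This says that $\mu-\theta<(\sigma-q)N$. Hence the last expression in \eqref{Ldot} is positive.

\subsection{The case $p>4$}
Here $S$ is increasing, so it suffices to show that $x-c$ is smaller than its value at $t_0$ for $t<t_0$, and larger for $t>t_0$. By \eqref{polar}, $R^2=1-2\beta x+\beta^2$ and $S^2=1-2\beta c+\beta^2$. Therefore, with $T=\kappa^{-2}-1$,
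\[
2(x-c)=\beta\Big[\frac{S^2}{\beta^2}-T\Big]+\Big[T\beta-\frac{R^2}\beta\Big].
\]
The first bracket vanishes at $t_0$. It is increasing, because $S/\beta=\sin t/\sin(q-1)t$ and $h(1)>h(q-1)$. It remains to see that the second bracket is strictly increasing. Its derivative with respect to $\beta$ is $T-(2\mu-1)R^2/\beta^2$. Since $\sigma>2$, the convexity of $g$ gives $\mu\le\sigma-1$, and also $R/\beta=\sinh y/\sinh(\sigma-1)y\le1/(\sigma-1)$. Thus
\[
(2\mu-1)\frac{R^2}{\beta^2}\le\frac{2\sigma-3}{(\sigma-1)^2}<\frac{2\sigma-1}{(\sigma-1)^2}=\Big(1-\frac1\sigma\Big)^{-2}-1\le T,
\]
as required.

\subsection{The case $1<p\le\frac43$}
Now $\frac12<q\le\frac23$. The concavity of $g$ in $k^2$ and the lower bound for $g'$ give
\[
g(\sigma)-g(\sigma-1)\ge\frac{2\sigma-1}{2\sigma}\,g'(\sigma)\ge\frac{2\sigma-1}{3\sigma}\tanh\sigma y .
\]
Since $\beta<1-\frac1\sigma$, this yields $N\le\frac{3\sigma}{2\sigma-1}<\frac3{1+\beta}$. Using also $x>1$, we see that the middle expression in \eqref{Ldot} is greater than
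\[
\frac1{1-q}\Big(-\nu-\frac\beta{1-\beta}-\frac{3(1-q)}{1+\beta}\Big)=\frac1{1-q}\cdot\frac{\dot W}W,\qquad
W=\frac{1-\beta}S\Big(\frac{1+\beta}\beta\Big)^{3(1-q)} .
\]
So we only have to show that $W$, a function of $t$ alone, is nondecreasing. The addition formulas give
\[
\frac{1-\beta}S=\frac{\sin(q-\frac12)t}{\sin\frac t2},\qquad
\frac{1-\beta^2}{\beta S}=\frac{\sin(2q-1)t}{\sin(1-q)t},
\]
and $W$ is the product of these two quotients raised to the powers $3q-2$ and $3(1-q)$, respectively. Hence
\[
\frac d{dt}\log W=3(1-q)\int_{2q-1}^{1-q}|h'(k)|\,dk-(2-3q)\int_{q-\frac12}^{\frac12}|h'(k)|\,dk .
\]
The two intervals have lengths $2-3q\ge0$ and $1-q$. Both have midpoint $\frac q2$, and $kt<\frac\pi2$ on both. By Lemma~\ref{cot}(ii),
\[
\frac d{dt}\log W\ge(1-q)(2-3q)\,\frac{qt}2\,\Big(3\cdot\frac23-1\Big)\ge0 .
\]
This completes the proof of Lemma~\ref{key}, and with it the proof of Theorem~\ref{thm}. \qed

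\medskip
\noindent\textbf{Remark.} For $p<2$, the restriction $p\le\frac43$ enters only through the sign of $2-3q$ in the last step. At $p=\frac43$ we have $W\equiv1$. Some restriction is necessary in Lemma~\ref{point}, which fails for $p=\frac32$, $s=4$, as observed in \cite{J}. We make no claim about \eqref{main} for $\frac43<p<2$.

\end{document}
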